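\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\B}{B}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\cl}[1]{\left\lceil#1\right\rceil}

\begin{document}

\title[Hexagons with a central triangular hole]
{A short proof of the product formula for lozenge tilings of hexagons with a central triangular hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{lozenge tilings, cored hexagons, nonintersecting lattice paths, Hankel determinants}

\begin{abstract}
Ciucu, Eisenk\"olbl, Krattenthaler and Zare found a product formula for the number of lozenge tilings of a hexagon with sides $a,b+m,c,a+m,b,c+m$ from which a central equilateral triangle of side $m$ has been removed. We derive their formula by a short argument that covers all parities of $a,b,c,m$ at once. Cutting the region along one side of the triangle turns the count into a determinant of single sums. A telescoping identity shows that these sums are normalized values of the beta function, and the determinant then reduces to two Vandermonde determinants.
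\end{abstract}

\maketitle

\section{Introduction}

A lozenge is a union of two unit triangles of the triangular lattice that share an edge. By MacMahon's theorem on boxed plane partitions \cite{MM} (see \cite{DT} for the translation into tilings), a lattice hexagon with sides $a,b,c,a,b,c$ has
\begin{equation}\label{box}
\frac{\h(a)\h(b)\h(c)\h(a+b+c)}{\h(a+b)\h(a+c)\h(b+c)}
\end{equation}
lozenge tilings, where $\h(n)=0!\,1!\cdots(n-1)!$ and $\h(0)=1$.

Propp \cite{Propp} asked for the corresponding number when the hexagon is almost regular and its central unit triangle is missing. Answers were given in \cite{Ci98,HG,OK}, and larger holes in symmetric hexagons were treated in \cite{CiPP}. Ciucu, Eisenk\"olbl, Krattenthaler and Zare \cite{CEKZ} then settled the case of arbitrary side lengths and a central triangle of arbitrary size. The purpose of this paper is to give a simple proof of their result.

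We first describe the region. Let $a,b,c,m$ be nonnegative integers. Two of $a,b,c$ have the same parity, and, as in \cite{CEKZ}, we name the sides so that these are $b$ and $c$. Put
\begin{equation}\label{pqr}
p=\tfrac{b+c}2,\quad q=\cl{\tfrac{a+c}2},\quad q'=\fl{\tfrac{a+c}2},\quad
r=\fl{\tfrac{a+b}2},\quad r'=\cl{\tfrac{a+b}2}.
\end{equation}
Draw a hexagon with sides $a,b+m,c,a+m,b,c+m$, clockwise from the top. Remove an upward-pointing triangle of side $m$, the \emph{core}, placed as follows (see Figure~\ref{fig}). Its base is $p$ rows above the bottom side, so that its apex is $p$ rows below the top side. Along the line $\ell$ containing the base, the left end of the base is at distances $r$ and $q'$ from the lines of the northwestern and southwestern sides. The right end is at distances $q$ and $r'$ from the lines of the northeastern and southeastern sides.

What remains is the \emph{cored hexagon} $C_{a,b,c}(m)$ of \cite{CEKZ}. If $a$ has the parity of $b$ and $c$, the core is exactly central. Otherwise it lies half a unit to the left of the central position, towards the side of length $b$.

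\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.75cm,y=0.6495cm,font=\small]
\draw[thick] (-2.5,5)--(0.5,5)--(4,-2)--(3.5,-3)--(-1.5,-3)--(-4,2)--cycle;
\filldraw[fill=black!25,thick] (-1,0)--(1,0)--(0,2)--cycle;
\draw[dashed] (-4,2)--(-5,0) (4,-2)--(5,0);
\draw (-5.6,0)--(5.6,0) node[right]{$\ell$};
\draw[<->] (-5,0.3)--(-1,0.3) node[pos=0.65,above]{$r$};
\draw[<->] (1,0.3)--(3,0.3) node[pos=0.4,above]{$q$};
\draw[<->] (-3,-0.3)--(-1,-0.3) node[pos=0.6,below]{$q'$};
\draw[<->] (1,-0.3)--(5,-0.3) node[pos=0.35,below]{$r'$};
\draw[<->] (0,2)--(0,5) node[midway,left]{$p$};
\draw[<->] (0,0)--(0,-3) node[midway,left]{$p$};
\node at (0,0.7){$m$};
\node[above] at (-1,5){$a$};
\node[right] at (1.8,2.7){$b+m$};
\node[right] at (3.8,-2.6){$c$};
\node[below] at (1,-3){$a+m$};
\node[left] at (-2.2,-1.8){$b$};
\node[left] at (-3.3,3.6){$c+m$};
\end{tikzpicture}
\caption{The cored hexagon $C_{3,5,1}(2)$ and the line $\ell$.}
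\label{fig}
\end{figure}

We write $z!=\Gamma(z+1)$ and extend $\h$ to positive half-integers by $\h(\frac12)=\Gamma(\frac12)$ and $\h(z+1)=z!\,\h(z)$. For integers $n\ge0$ we abbreviate
\[
G_t(n)=\h\left(t+\fl{\tfrac n2}\right)\h\left(t+\cl{\tfrac n2}\right),
\qquad K(n)=\frac{\h(n+m)}{G_{m/2}(n)}.
\]
Let $L(R)$ denote the number of lozenge tilings of a region $R$.

\begin{theorem}[{\cite[Theorems~1 and 2]{CEKZ}}]\label{main}
For all nonnegative integers $a,b,c,m$ with $b\equiv c\pmod 2$,
\begin{multline}\label{eq:main}
L(C_{a,b,c}(m))=\h\left(\tfrac m2\right)^2\,
\frac{K(a)K(b)K(c)K(a+b+c)}{K(a+b)K(a+c)K(b+c)}\\
\times\frac{G_0(a)G_0(b)G_0(c)G_m(a+b+c)}
{\h(p)\h(q)\h(r)\h(p+m)\h(q'+m)\h(r'+m)}.
\end{multline}
\end{theorem}

Writing out $K$ and $G_t$ gives, factor for factor, Theorem~1 of \cite{CEKZ} when $a\equiv b\pmod2$, and Theorem~2 of \cite{CEKZ} otherwise. For $m=0$ one recovers \eqref{box}.

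We know of three earlier approaches to Theorem~\ref{main}. The proof in \cite{CEKZ} starts from a determinant of order $a+m$ that counts the tilings when $m$ is even. It evaluates this determinant by identification of factors, separately for the various parities, and reaches odd $m$ by a polynomiality argument. Ciucu and Krattenthaler \cite{CK} proved a generalization by Kuo's graphical condensation \cite{Kuo}. There the formula must be known in advance. It is checked against several base cases and two quadratic recurrences, in an induction that mixes the two positions of the core. Rosengren \cite{Ro} obtained a weighted formula for every position of the core, by way of Askey--Wilson polynomials and continuous Selberg-type integrals. His proof also needs a separate argument for odd $m$.

The proof below computes the product directly and has no separate cases. It rests on one observation. When the region is cut along $\ell$, the part above contributes gamma factors involving $r$ and $q$, and the part below contributes gamma factors involving $q'$ and $r'$. If we regroup them, pairing $r$ with $r'$ and $q'$ with $q$, then both pairs belong to a single sequence of functions $u_n$, in which every second term is an even function. This symmetry is present although the region itself usually has none. Apart from the encoding of tilings by nonintersecting paths and the Lindstr\"om--Gessel--Viennot theorem, we use only the Vandermonde determinant, the Cauchy--Binet formula and the duplication formula for the gamma function.

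Section~\ref{sec:outline} states three lemmas and deduces the theorem from them. The lemmas are proved in Sections~\ref{sec:paths}, \ref{sec:sum} and \ref{sec:det}. Section~\ref{sec:comments} records where the individual ingredients come from.

\section{Outline of the proof of Theorem~\ref{main}}\label{sec:outline}

We use the notation $(z)_j=z(z+1)\cdots(z+j-1)$ and $\B(x,y)=\Gamma(x)\Gamma(y)/\Gamma(x+y)$. As usual, $1/\Gamma$ vanishes at the nonpositive integers, and empty products and determinants equal $1$. Set
\[
d=\frac{m+1}2,\qquad Y=\{\pm d,\pm(d+1),\pm(d+2),\dots\},\qquad
\rho(y)=(|y|-d+1)_m .
\]
For integers $n\ge0$ define
\[
u_n(y)=\frac1{\Gamma\left(d+\cl{\frac n2}+y\right)\Gamma\left(d+\fl{\frac n2}+1-y\right)}.
\]
Each $u_n$ has finite support in $Y$, and $u_{2k+1}$ is an even function. Moreover,
\begin{equation}\label{step}
u_{2k}=(d+k+y)\,u_{2k+1}\quad(k\ge0),\qquad
u_{2k-1}=(d+k-y)\,u_{2k}\quad(k\ge1).
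\end{equation}
For such functions we write $\langle f,g\rangle=\sum_{y\in Y}f(y)g(y)\rho(y)$.

The first lemma converts the enumeration into a determinant, the second computes its entries, and the third evaluates it.

\begin{lemma}\label{lem:paths}
The number $L(C_{a,b,c}(m))$ equals
\begin{equation}\label{eq:paths}
\frac{\h(m)\h(a+p+m)^2\h(q')\h(r')}{\h(p)\h(p+m)\h(q'+m)\h(r'+m)}
\left|\det_{0\le i,j<a}\big(\langle u_{b+i},u_{c+j}\rangle\big)\right|.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:sum}
Let $e_n=\fl{\frac n2}!\;\Gamma\left(d+\cl{\frac n2}\right)$. For all integers $s,t\ge0$,
\begin{equation}\label{eq:sum}
e_se_t\,\langle u_s,u_t\rangle=\B\left(d+\cl{\tfrac{s+t}2},d\right).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:det}
For $x>0$ and every integer $n\ge0$,
\begin{equation}\label{eq:det}
\det_{0\le i,j<n}\Big(\B\left(x+\cl{\tfrac{i+j}2},d\right)\Big)
=\prod_{i=0}^{n-1}
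\frac{\fl{\frac i2}!\;\Gamma\left(d+\cl{\frac i2}\right)\Gamma\left(x+\cl{\frac i2}\right)}
{\Gamma\left(x+d+\fl{\frac{n+i}2}\right)}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\gamma(n)=\Gamma(d+\cl{n/2})$. Since $b+c=2p$, Lemma~\ref{lem:sum} and Lemma~\ref{lem:det} (with $n=a$ and $x=d+p$) show that the determinant in \eqref{eq:paths} is
\begin{equation}\label{product}
\prod_{i=0}^{a-1}
\frac{\gamma(i)\,\gamma(b+c+i)}{\gamma(b+i)\,\gamma(c+i)}\cdot
\frac{\fl{\frac i2}!}{\fl{\frac{b+i}2}!\,\fl{\frac{c+i}2}!}\cdot
\frac1{\left(m+\fl{\frac{a+b+c+i}2}\right)!}.
\end{equation}
By the definitions of $G_t$ and $K$,
\[
\frac{G_t(n+1)}{G_t(n)}=\left(t+\fl{\tfrac n2}\right)!,\qquad
\frac{K(n+1)}{K(n)}=\frac{(n+m)!}{\left(\frac m2+\fl{\frac n2}\right)!}
=\frac{2^{n+m}}{\sqrt\pi}\,\gamma(n).
\]
The last equality is the duplication formula
\[
(n+m)!=\frac{2^{n+m}}{\sqrt\pi}\,
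\Gamma\left(\tfrac{n+m+1}2\right)\Gamma\left(\tfrac{n+m+2}2\right),
\]
in which the two arguments are $d+\cl{n/2}$ and $\frac m2+\fl{n/2}+1$ in some order. In the first fraction of \eqref{product} we may replace each $\gamma(n)$ by $K(n+1)/K(n)$, because the powers of $2$ and $\pi$ cancel. All three fractions now telescope, and \eqref{product} becomes
\[
\frac{K(a)K(b)K(c)K(a+b+c)}{K(0)K(a+b)K(a+c)K(b+c)}\cdot
\frac{G_0(a)G_0(b)G_0(c)}{G_0(a+b)G_0(a+c)}\cdot
\frac{G_m(a+b+c)}{G_m(2a+b+c)}.
\]
Insert this into \eqref{eq:paths}, and use
\begin{gather*}
K(0)=\h(m)/\h(\tfrac m2)^2,\qquad G_m(2a+b+c)=\h(a+p+m)^2,\\
G_0(a+b)=\h(r)\h(r'),\qquad G_0(a+c)=\h(q)\h(q').
\end{gather*}
The result is \eqref{eq:main}.
\end{proof}

\section{From lozenge tilings to a determinant}\label{sec:paths}

Write $\Delta(z)=\prod_{i<j}(z_j-z_i)$. A finite set of real numbers is always listed in increasing order. The following known variant of the Vandermonde determinant is used here and again in Section~\ref{sec:det}.

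\begin{lemma}\label{lem:vand}
For indeterminates $z_0,\dots,z_{k-1}$ and $\delta$,
\[
\det_{0\le i,j<k}\big((z_i)_j\,(z_i+\delta+j)_{k-1-j}\big)
=\Delta(z)\prod_{j=0}^{k-1}(\delta)_j .
\]
\end{lemma}

\begin{proof}
Column $j$ lists the values at $z_0,\dots,z_{k-1}$ of one polynomial of degree $k-1$. The determinant is therefore $\Delta(z)$ times a factor independent of the $z_i$. At $z_i=-i$ the matrix is triangular with diagonal entries $(-1)^i\,i!\,(\delta)_{k-1-i}$, and $\Delta(z)=\prod_i(-1)^i\,i!$. This determines the factor.
\end{proof}

{\em Paths in a trapezoid.} A \emph{path} joins midpoints of horizontal unit edges, each step going one row down and half a unit to the left or right. Consider paths that start at $k$ consecutive unit edges of a horizontal lattice line and make $N$ steps. The edges that they can reach form a segment $[\lambda,\lambda']$ of length $N+k$. The number of families of $k$ nonintersecting such paths, ending at midpoints with abscissae $y_0<\dots<y_{k-1}$, is
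\begin{equation}\label{trap}
\frac{\h(N+k)}{\h(N)}\,\Delta(y)\prod_{i=0}^{k-1}
\frac1{\Gamma\left(y_i-\lambda+\frac12\right)\Gamma\left(\lambda'-y_i+\frac12\right)}.
\end{equation}
Indeed, put $x_i=y_i-\lambda-\frac12$. Nonintersecting paths keep their left-to-right order, so by the Lindstr\"om--Gessel--Viennot theorem \cite{Li,GV} their number is the determinant of the numbers of single paths, $\det_{0\le i,j<k}\binom N{x_i-j}$. For every integer $x$ and $0\le j<k$,
\[
\binom N{x-j}=\frac{(-1)^jN!}{x!\,(N+k-1-x)!}\,(-x)_j\,(-x+N+1+j)_{k-1-j}.
\]
Lemma~\ref{lem:vand} with $z_i=-x_i$ and $\delta=N+1$ now gives \eqref{trap}. The formula also holds if some $y_i$ lies outside $[\lambda,\lambda']$, since it then vanishes. By reflection, it counts paths that \emph{end} at $k$ consecutive edges as well.

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
In every lozenge that has two horizontal sides, join the midpoints of these sides. This is the standard bijection between the tilings and the families of $a+m$ nonintersecting paths in the region that start at the $a$ unit edges of the top side and the $m$ unit edges of the base of the core, and end at the unit edges of the bottom side.

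Take the midpoint of the base as the origin of $\ell$. The midpoints of the unit edges of $\ell$ are then the points of $Y$, together with the $m$ points of $Z=\{1-d,2-d,\dots,d-1\}$ on the base. The paths from the top side meet $\ell$ in an $a$-element set $X\subset Y$. For fixed $X$, the family splits into $a$ paths from the top side to $X$ and $a+m$ paths from $X\cup Z$ to the bottom side.

Conversely, any two such nonintersecting families combine to give a tiling. Their starting and end points keep the combined paths inside the hexagon. The upper paths avoid the core, because a path that enters the core stays in it until it reaches $Z$.

For the upper family, apply \eqref{trap} with $k=a$, $N=p+m$ and $[\lambda,\lambda']=[-\frac m2-r,\frac m2+q]$. The number of choices is
\[
\frac{\h(a+p+m)}{\h(p+m)}\,\Delta(X)\prod_{y\in X}\frac1{\Gamma(d+r+y)\,\Gamma(d+q-y)}.
\]
For the lower family, take $k=a+m$, $N=p$ and $[\lambda,\lambda']=[-\frac m2-q',\frac m2+r']$. The number of choices is
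\[
\frac{\h(a+p+m)}{\h(p)}\,\Delta(X\cup Z)\prod_{y\in X\cup Z}\frac1{\Gamma(d+q'+y)\,\Gamma(d+r'-y)}.
\]
Since $\Delta(Z)=\h(m)$ and $\prod_{z\in Z}|y-z|=\rho(y)$ for $y\in Y$, we have
\[
\Delta(X\cup Z)=\h(m)\,\Delta(X)\prod_{y\in X}\rho(y).
\]
The gamma factors with $y\in Z$ contribute $\h(q')\h(r')\big/\big(\h(q'+m)\h(r'+m)\big)$. Hence $L(C_{a,b,c}(m))$ is the prefactor in \eqref{eq:paths} times
\begin{equation}\label{D}
D=\sum_{\substack{X\subset Y\\|X|=a}}\Delta(X)^2\prod_{y\in X}
\frac{\rho(y)}{\Gamma(d+r+y)\,\Gamma(d+r'-y)\,\Gamma(d+q'+y)\,\Gamma(d+q-y)}.
\end{equation}
If $a=0$, then $D=1$ and we are done. Otherwise, by \eqref{pqr}, the first two gamma factors in \eqref{D} form $u_{a+b-1}(y)$, and the last two form $u_{a+c-1}(y)$.

By \eqref{step}, for $0\le i<a$ the function $u_{b+i}$ is $u_{a+b-1}$ times a polynomial of degree $a-1-i$ with leading coefficient $\pm1$. Thus, for $X=\{y_0<\dots<y_{a-1}\}$,
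\[
\det_{0\le i,j<a}\big(u_{b+i}(y_j)\big)=\pm\Delta(X)\prod_{y\in X}u_{a+b-1}(y),
\]
with a sign independent of $X$. The same holds with $c$ in place of $b$. The Cauchy--Binet formula therefore gives $\det\big(\langle u_{b+i},u_{c+j}\rangle\big)=\pm D$. Since $D\ge0$, the lemma follows.
\end{proof}

\section{Evaluation of the entries}\label{sec:sum}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Put $v_n=e_nu_n$ and $F(s,t)=\langle v_s,v_t\rangle$. Fix $k,l\ge0$, and let $\alpha=d+k$ and $\beta=d+l$. By \eqref{step},
\begin{equation}\label{vstep}
v_{2k}=\left(1+\frac y\alpha\right)v_{2k+1},\qquad
v_{2k-1}=\frac{\alpha^2-y^2}{k\alpha}\,v_{2k+1}\quad(k\ge1),
\end{equation}
and likewise with $l,\beta$ in place of $k,\alpha$. The function $w=\rho\,v_{2k+1}v_{2l+1}$ is even, so $\sum_{y\in Y}y\,w(y)=0$. Write
\[
S=\sum_{y\in Y}w(y)=F(2k+1,2l+1),\qquad S_2=\sum_{y\in Y}y^2w(y).
\]

For $y=d,d+1,\dots$, the definitions of $\rho$ and $u_n$ give
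\[
(y+1-d)(\alpha+y+1)(\beta+y+1)\,w(y+1)=(y+d)(\alpha-y)(\beta-y)\,w(y).
\]
Sum this over these $y$ and shift the index on the left. No boundary term appears, because $y-d$ vanishes at $y=d$. We find that the sum over $y\ge d$ of $w(y)$ times
\[
(y+d)(\alpha-y)(\beta-y)-(y-d)(\alpha+y)(\beta+y)=2d\alpha\beta-2(d+k+l)\,y^2
\]
is zero. As $w$ is even, this means that
\begin{equation}\label{second}
S_2=\frac{d\alpha\beta}{d+k+l}\,S.
\end{equation}
With $\kappa=(2d+k+l)/(d+k+l)$, equations \eqref{vstep} and \eqref{second} yield
\begin{align*}
F(2k,2l+1)=F(2k+1,2l)&=S,\\
F(2k,2l)=S+\frac{S_2}{\alpha\beta}&=\kappa S,\\
F(2k-1,2l+1)=\frac{\alpha^2S-S_2}{k\alpha}&=\kappa S\qquad(k\ge1).
\end{align*}

The right-hand side of \eqref{eq:sum} satisfies the same relations, since
\[
\B(d+k+l,d)=\kappa\,\B(d+k+l+1,d).
\]
So the quotient of the two sides of \eqref{eq:sum} is constant on each block $\{2k,2k+1\}\times\{2l,2l+1\}$. By the third relation its value is unchanged when $k$ is lowered by $1$, and by symmetry the same is true for $l$. The quotient is therefore independent of $s$ and $t$.

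Finally, the only point of $Y$ at which $u_0$ is nonzero is $y=d$. There $u_0(d)=1/\Gamma(2d)$ and $\rho(d)=\Gamma(2d)$. Hence $F(0,0)=\Gamma(d)^2/\Gamma(2d)=\B(d,d)$, and the quotient is $1$.
\end{proof}

\section{Determinant evaluation}\label{sec:det}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
For $z,\delta>0$ and $0\le j<k$ we have
\[
\B(z+j,\delta)=\frac{\Gamma(z)\,\Gamma(\delta)}{\Gamma(z+\delta+k-1)}\,(z)_j\,(z+\delta+j)_{k-1-j}.
\]
Lemma~\ref{lem:vand} with $z_i=z+i$ therefore gives
\begin{equation}\label{jacobi}
\det_{0\le i,j<k}\big(\B(z+i+j,\delta)\big)
=\prod_{i=0}^{k-1}\frac{i!\;\Gamma(\delta+i)\,\Gamma(z+i)}{\Gamma(z+\delta+i+k-1)}.
\end{equation}

In the matrix of \eqref{eq:det}, subtract row $i+1$ from row $i$ for every $i\equiv n\pmod2$. The new entry in position $(i,j)$ is zero if $i+j$ is odd. If $i+j$ is even, it is $\B(x+\frac{i+j}2,d+1)$, because $\B(z,d)-\B(z+1,d)=\B(z,d+1)$. After sorting rows and columns by parity, the matrix is block triangular with diagonal blocks
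\[
\Big(\B\big(x+\tfrac{i+j}2,\,d+1\big)\Big)_{i\equiv j\equiv n}
\quad\text{and}\quad
\Big(\B\big(x+\tfrac{i+j}2,\,d\big)\Big)_{i\equiv j\equiv n-1},
\]
where congruences are modulo $2$. These blocks have orders $\fl{n/2}$ and $\cl{n/2}$, and their largest indices are $n-2$ and $n-1$.

Apply \eqref{jacobi} to both blocks, with $z=x$ for the block of even indices and $z=x+1$ for the block of odd indices. In either block, the row with original index $i$ contributes
\[
\frac{\fl{\frac i2}!\;\Gamma\left(x+\cl{\frac i2}\right)}{\Gamma\left(x+d+\fl{\frac{n+i}2}\right)},
\]
apart from the factor of \eqref{jacobi} that involves $\delta$ but not $z$. Those remaining factors are $\Gamma(d+1),\dots,\Gamma(d+\fl{n/2})$ for the first block and $\Gamma(d),\dots,\Gamma(d+\cl{n/2}-1)$ for the second. Together they make up $\prod_{i=0}^{n-1}\Gamma(d+\cl{i/2})$, which proves \eqref{eq:det}.
\end{proof}

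This completes the proof of Theorem~\ref{main}.

\section{Comments}\label{sec:comments}

1) {\em Sources of the ingredients.} Lemma~\ref{lem:vand} is a special case of \cite[Lemma~3]{Kr}. Formula \eqref{trap} is a form of the classical count for a trapezoid with dents; see \cite{CLP}. Cutting a hexagon into two trapezoids along the line of its holes is the idea behind the short proofs of shuffling theorems by Byun \cite{By} and Fulmek \cite{Fu}, and a cut of this kind is also used in \cite[Section~11.1.3]{BGG}. Sums with a squared Vandermonde factor are attached to cored hexagons in \cite[Section~12]{CEKZ} and in \cite{Ro}, where they come from a minor expansion of the path determinant. Helfgott and Gessel \cite{HG} split Hankel determinants by parity in their work on the central lozenge of a hexagon. The choice of bases that turn the entries of a Gram determinant into summable series is a device of Wilson \cite{Wi}.

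For odd $s$ and $t$, Lemma~\ref{lem:sum} is a terminating case of Dixon's ${}_3F_2$ summation. Formula \eqref{jacobi} is the Hankel determinant of the Jacobi weight. The numbers $\B(x+\cl{n/2},d)$ are the moments of $(1+\xi)|\xi|^{2x-1}(1-\xi^2)^{d-1}$ on $[-1,1]$, which is the weight of the little $-1$ Jacobi polynomials of Vinet and Zhedanov \cite{VZ}. Lemma~\ref{lem:det} thus amounts to the formula for their norms. We make no claim of novelty for these evaluations. What we have not found in the literature is the regrouping in \eqref{D} and the resulting reduction of Theorem~\ref{main} to them.

\smallskip
2) {\em Signed and symmetric enumerations.} The paper \cite{CEKZ} also contains $(-1)$-enumerations and results on cyclically symmetric tilings, which we do not reprove. One of these statements is, however, immediate from \eqref{D}. The sign of a tiling in \cite[Theorem~4]{CEKZ} is $(-1)^\nu$, where $\nu$ is the number of paths passing to the right of the core, that is, the number of positive elements of $X$. If $a,b,c$ are all odd, then $q=q'$ and $r=r'$. The map $X\mapsto-X$ then preserves the summand of \eqref{D} and replaces $\nu$ by $a-\nu$, which has the opposite parity. This explains why the $(-1)$-enumeration vanishes in that case.

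\begin{thebibliography}{99}

\bibitem{BGG}
G. Borot, V. Gorin and A. Guionnet, {\em Macroscopic asymptotics in discrete beta-ensembles and random tilings}, preprint, 2026, arXiv:2601.16377.

\bibitem{By}
S. H. Byun, {\em A short proof of two shuffling theorems for tilings and a weighted generalization}, Discrete Math. {\bf 345} (2022); arXiv:1906.04533.

\bibitem{Ci98}
M. Ciucu, {\em Enumeration of lozenge tilings of punctured hexagons}, J. Combin. Theory Ser. A {\bf 83} (1998), 268--272.

\bibitem{CiPP}
M. Ciucu, {\em Plane partitions I: A generalization of MacMahon's formula}, Mem. Amer. Math. Soc. {\bf 178} (2005); arXiv:math/9808017.

\bibitem{CEKZ}
M. Ciucu, T. Eisenk\"olbl, C. Krattenthaler and D. Zare, {\em Enumeration of lozenge tilings of hexagons with a central triangular hole}, J. Combin. Theory Ser. A {\bf 95} (2001), 251--334; arXiv:math/9912053.

\bibitem{CK}
M. Ciucu and C. Krattenthaler, {\em A dual of MacMahon's theorem on plane partitions}, Proc. Natl. Acad. Sci. USA {\bf 110} (2013), 4518--4523; arXiv:1210.5506.

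\bibitem{CLP}
H. Cohn, M. Larsen and J. Propp, {\em The shape of a typical boxed plane partition}, New York J. Math. {\bf 4} (1998), 137--165.

\bibitem{DT}
G. David and C. Tomei, {\em The problem of the calissons}, Amer. Math. Monthly {\bf 96} (1989), 429--431.

\bibitem{Fu}
M. Fulmek, {\em A simple explanation for the ``shuffling phenomenon'' for lozenge tilings of dented hexagons}, Discrete Math. {\bf 344} (2021).

\bibitem{GV}
I. M. Gessel and G. Viennot, {\em Binomial determinants, paths, and hook length formulae}, Adv. Math. {\bf 58} (1985), 300--321.

\bibitem{HG}
H. Helfgott and I. M. Gessel, {\em Enumeration of tilings of diamonds and hexagons with defects}, Electron. J. Combin. {\bf 6} (1999), \#R16.

\bibitem{Kr}
C. Krattenthaler, {\em Advanced determinant calculus}, S\'em. Lothar. Combin. {\bf 42} (1999), Article B42q.

\bibitem{Kuo}
E. H. Kuo, {\em Applications of graphical condensation for enumerating matchings and tilings}, Theoret. Comput. Sci. {\bf 319} (2004), 29--57.

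\bibitem{Li}
B. Lindstr\"om, {\em On the vector representations of induced matroids}, Bull. London Math. Soc. {\bf 5} (1973), 85--90.

\bibitem{MM}
P. A. MacMahon, {\em Combinatory Analysis}, vol.~2, Cambridge University Press, 1916.

\bibitem{OK}
S. Okada and C. Krattenthaler, {\em The number of rhombus tilings of a ``punctured'' hexagon and the minor summation formula}, Adv. Appl. Math. {\bf 21} (1998), 381--404.

\bibitem{Propp}
J. Propp, {\em Enumeration of matchings: Problems and progress}, in: New Perspectives in Algebraic Combinatorics, MSRI Publ. {\bf 38}, Cambridge University Press, 1999, 255--291.

\bibitem{Ro}
H. Rosengren, {\em Selberg integrals, Askey--Wilson polynomials and lozenge tilings of a hexagon with a triangular hole}, J. Combin. Theory Ser. A {\bf 138} (2016), 29--59; arXiv:1503.00971.

\bibitem{VZ}
L. Vinet and A. Zhedanov, {\em A ``missing'' family of classical orthogonal polynomials}, J. Phys. A {\bf 44} (2011), 085201; arXiv:1011.1669.

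\bibitem{Wi}
J. A. Wilson, {\em Orthogonal functions from Gram determinants}, SIAM J. Math. Anal. {\bf 22} (1991), 1147--1155.

\end{thebibliography}
\end{document}
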